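\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\de}{{\delta}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\dd}{{\mathrm d}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Nodal curves and Chebyshev hypersurfaces]
{Nodal curves, free resolutions and Chebyshev hypersurfaces}
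\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First we describe the minimal free resolution of the Milnor algebra $M(f)$ of an arbitrary nodal plane curve, with no restriction on its components.

Then we bound, for any reduced plane curve, the degree from which $\dim M(f)_k$ is constant. The bound is optimal for all degrees and genera of the components, once the curve has degree at least $4$. For irreducible nodal curves of given degree and genus we find exactly which degrees of stabilization occur.

Finally we compute the Hilbert-Poincar\'e series of the Chebyshev hypersurfaces in every dimension, and deduce two conjectures of Dimca and Sticlaru.
\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec1}

Let $S=\C[x,y,z]$ with its usual grading, and let $C:f=0$ be a reduced curve of degree $d\geq 3$ in $\PP^2$. We write $C_j:f_j=0$, $j=1,\dots,r$, for its irreducible components, $d_j$ for their degrees and $g_j$ for the genera of their normalizations $\tilde C_j$. The {\it Milnor algebra} of $C$ is $M(f)=S/J_f$, where $J_f=(f_x,f_y,f_z)$, and its Hilbert-Poincar\'e series is $HP(M(f))(t)=\sum_k\dim M(f)_kt^k$. For large $k$ the coefficients equal the total Tjurina number $\tau(C)$, and the {\it stability threshold} is
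\begin{equation}
\st(C)=\min\{q \ : \ \dim M(f)_k=\tau(C) \text{ for all } k\geq q\}.
\end{equation}

Dimca and Sticlaru proved two theorems about these objects in \cite{DS1}. The first gives a free resolution of $M(f)$ for the Chebyshev curve $T_d(x)+T_d(y)=0$, where $T_d(\cos\theta)=\cos d\theta$. This curve is a nodal union of smooth conics and at most one line. The second says that a nodal curve satisfies $\st(C)\leq 2d-3$ exactly when all the $g_j$ vanish. In this note we extend the first theorem to all nodal curves, and the second to all genera.

The resolution is known for nodal curves with at least four components, all of them smooth, see \cite{DS5} and the related papers \cite{BRST}, \cite{KSSW}. For irreducible rational nodal curves see \cite{DS4}. As noted in \cite[Remark 1.7 (iv)]{DS5}, the formulas given there fail when a component is singular, and in general only the syzygies of lowest degree were known.

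To treat the general case, consider the normalization of the ring $S/(f)$, namely
$$R=\bigoplus_{j=1}^rR_j, \qquad R_j=\bigoplus_{k\geq 0}H^0(\tilde C_j,kH),$$
where $H$ is the pull-back of a line. It is a Cohen-Macaulay $S$-module of dimension two, so its minimal resolution has the form
\begin{equation} \label{resR}
0\to \bigoplus_{i=1}^pS(-v_i)\to\bigoplus_{i=1}^pS(-u_i)\to R\to 0,
\end{equation}
with $0=u_1\leq\dots\leq u_p$ and $v_1\leq\dots\leq v_p$. The components contribute separately to these lists. A smooth component contributes just $u=0$ and $v=d_j$. The contribution of a nodal component is read off from the resolution of the ideal of its own nodes, see Lemma \ref{lemA}. Our first main result is the following.

\begin{thm} \label{thm1}
Let $C:f=0$ be any nodal curve of degree $d\geq 3$. Let $\ell$ be the number of lines contained in $C$ and set $\ep=\min(\ell,3)$. Then the minimal free resolution of $M(f)$ is
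\begin{multline*}
0\to\bigoplus_{i=\ep+1}^pS(-2d+3-v_i)\to S^{3-\ep}(-2d+2)\oplus\bigoplus_{i=2}^pS(-2d+3-u_i)\\
\to S^3(-d+1)\to S\to M(f)\to 0.
\end{multline*}
In particular, the graded Betti numbers do not depend on the relative position of the components.
\end{thm}

\begin{cor} \label{cor1}
If all the components of the nodal curve $C$ are rational, then the minimal free resolution of $M(f)$ is
\begin{multline*}
0\to S^{\ell-\ep}(-2d+2)\oplus S^{d-r}(-2d+1)\\
\to S^{r-1}(-2d+3)\oplus S^{d-2r+3+\ell-\ep}(-2d+2)\to S^3(-d+1)\to S.
\end{multline*}
\end{cor}

The two resolutions in \cite[Theorem 1.1]{DS1} are the cases $(d,r,\ell)=(2m,m,0)$ and $(2m+1,m+1,1)$.

Next we allow arbitrary singularities. Let $d_j^*$ be the class of $C_j$, i.e. the degree of its dual curve, with $d_j^*=0$ for a line. By Pl\"ucker's formula,
\begin{equation} \label{class}
d_j^*=2d_j+2g_j-2-\kappa_j,
\end{equation}
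where each branch of $C_j$ of multiplicity $m$ contributes $m-1$ to $\kappa_j$.

\begin{thm} \label{thm2}
For any reduced plane curve $C$ of degree $d\geq 3$ one has
$$\st(C)\leq 2d-4+\max_j\left\lfloor \frac{d_j^*}{d_j}\right\rfloor.$$
\end{thm}

Bounds of this type were known for line arrangements \cite{Sch}, for irreducible rational curves \cite[Theorem 2.11]{BDS}, and for curves with smooth components \cite[Theorem 1.4]{D2}. In terms of $\st(C)$ they read $2d-4$, $2d-3$ and $2d-5+\max d_j$ respectively, and Theorem \ref{thm2} contains all three.

For a nodal curve, the dimensions $\dim M(f)_k$ with $k\leq 2d-3$ were found in \cite{DS2}. In higher degrees they depend on the position of the nodes. Our second main result lists all the thresholds that occur for an irreducible curve. We write $c_+=\max(c,0)$.

\begin{thm} \label{thm3}
Let $d\geq 3$ and $1\leq\de\leq\binom{d-1}{2}$.

\noindent (i) There is an irreducible nodal curve $C$ of degree $d$ with $\de$ nodes and $\st(C)=3d-5-a$ if and only if the integer $a$ satisfies
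\begin{equation} \label{range}
a(a+1)\leq 2\de\leq ad.
\end{equation}

\noindent (ii) For such an $a$, define integers $b,s$ by $\de+\binom{a-1}{2}=ab-s+1$ and $1\leq s\leq a$, and set $w=3d-3-b$. Then $C$ can be chosen so that $M(f)$ has the minimal resolution
\begin{multline*}
0\to S(-3d+3+a)\oplus S^s(-w)\oplus S^{(a-2s)_+}(-w+1)\\
\to S^3(-2d+2)\oplus S^{(2s-a)_+}(-w+1)\oplus S^{a-s}(-w+2)\\
\to S^3(-d+1)\to S.
\end{multline*}

\noindent (iii) A general irreducible curve of degree $d$ with $\de$ nodes has the resolution in (ii), with $a$ the largest solution of \eqref{range}.
\end{thm}

\begin{cor} \label{cor2}
Fix degrees $d_j$ and genera $0\leq g_j\leq\binom{d_j-1}{2}$, with $d=\sum d_j\geq 4$. The maximum of $\st(C)$ over all reduced curves whose components have these degrees and genera is
$$2d-2+\max_j\left\lfloor\frac{2g_j-2}{d_j}\right\rfloor,$$
and it is attained by a nodal curve.
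\end{cor}

Our last result concerns higher dimensions. For $n\geq 2$, $d\geq 3$ and $0\leq q\leq n$, let $X(n,d,q)\subset\PP^n$ be the Chebyshev hypersurface with affine equation
\begin{equation} \label{cheb}
T_d(x_1)+\dots+T_d(x_n)+n-2q=0.
\end{equation}
Set $D=d-2$. Given $\ba=(a_1,\dots,a_n)\in\{0,\dots,D\}^n$, put $|\ba|=\sum a_i$, and call an index $i$ {\it low} if $a_i<D/2$ and {\it high} if $a_i>D/2$. List the indices by decreasing value of $|a_i-D/2|$, keeping the natural order in case of a tie. Let $\B$ be the set of all $\ba$ such that

\smallskip

\noindent (B1) each initial segment of the list has at least as many low as high indices;

\noindent (B2) there are at most $q$ high indices and at least $q$ low indices.

\begin{thm} \label{thm4}
Let $f=0$ be the homogeneous equation of $X(n,d,q)$.

\noindent (i) One has
$$HP(M(f))(t)=\left(\frac{1-t^{d-1}}{1-t}\right)^{n+1}+\frac{1}{1-t}\sum_{\ba\in\B}t^{(n+1)D+1-|\ba|}.$$

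\noindent (ii) The module of syzygies among the partial derivatives of $f$ is generated by the Koszul relations and by relations whose coefficients have degree
$$\min(q,n-q)D+(n-2q)_+\left\lfloor\frac{d-1}{2}\right\rfloor+(2q-n)_+\left\lfloor\frac d2\right\rfloor.$$
\end{thm}

The {\it coincidence threshold} of a hypersurface is the last degree up to which its series agrees with that of a smooth hypersurface of the same degree. The {\it defect} of a finite set in degree $k$ is its cardinality minus the number of conditions it imposes on forms of degree $k$.

\begin{cor} \label{cor3}
Let $nd$ be even, $q=\lfloor n/2\rfloor$ and $m=\lfloor (d-1)/2\rfloor$. Then $X(n,d,q)$ has coincidence threshold $(n+2)(d-2)/2$, and the defect of its set of nodes in degree $nd/2-n-1$ is
$$n!\sum_{\substack{q_1+\dots+q_m=q\\ q_i\geq 0}}\ \prod_{i=1}^m\frac{1}{q_i!\,(q_i+1)!}.$$
This number is $3m$ for $n=3$ and $m(3m-1)$ for $n=4$.
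\end{cor}

This proves Conjectures 3.3 and 4.4 of \cite{DS3}, which were checked there by computer in low degrees.

\bigskip

The proof of Theorem \ref{thm1} uses the residue sequence for logarithmic forms \cite{Sa}. This sequence was applied to resolutions of logarithmic sheaves by Dolgachev \cite{Do}, and to Milnor algebras by Sernesi \cite{Se}. Theorem \ref{thm3} is proved by a variant of Severi's smoothing of nodes \cite{Sev}, in which the surviving nodes are forced to stay on a moving curve of degree $a$. Condition (B1) was suggested by the standard monomials for slices of the Boolean cube found in \cite{HR}. Two problems are not solved here: we do not classify all the lists $(u_i,v_i)$ that occur in \eqref{resR}, and we do not compute the higher syzygies of $X(n,d,q)$ for $n\geq 3$.

\section{Basic facts on nodal curves and Milnor algebras} \label{sec2}

We use the following result, which is \cite[Theorem 1]{D1} for $k\geq 0$ and is proved in \cite{CD} for $k<0$.

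\begin{prop} \label{propD}
Let $f=0$ be a hypersurface of degree $d$ in $\PP^n$ with isolated singularities and total Tjurina number $\tau$. Let $f_s=0$ be a smooth hypersurface of degree $d$, and let $I$ be the saturation of $J_f$ in $S=\C[x_0,\dots,x_n]$. Then for $k\leq n(d-2)-1$ one has
$$\dim M(f)_{(n+1)(d-2)-k}=\dim M(f_s)_k+\tau-\dim (S/I)_k.$$
\end{prop}

Since $M(f_s)_k=S_k$ for $k\leq d-2$, any reduced plane curve of degree $d\geq 3$ satisfies
\begin{equation} \label{top}
\dim M(f)_k=\tau(C)+\dim I_{3d-6-k} \quad\text{ for } k\geq 2d-4.
\end{equation}

Suppose now that $C$ is nodal, of any degree, so that $I$ is the ideal of the nodes. Let $\nu:\tilde C\to C$ be the normalization and $\tilde N$ the reduced divisor lying over the nodes. Then $\nu_*\OO_{\tilde C}(-\tilde N)$ is the ideal sheaf of the nodes in $C$, and $H^0(C,\OO_C(k))=(S/(f))_k$. Hence
\begin{equation} \label{adj}
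I/(f)=\bigoplus_kH^0(\tilde C,kH-\tilde N).
\end{equation}
By adjunction, $(d-3)H-\tilde N$ restricts to the canonical class $K_j$ on each $\tilde C_j$. For a nodal curve, \eqref{top} therefore becomes
\begin{equation} \label{topnodal}
\dim M(f)_{2d-3+k}=\tau(C)+\sum_{j=1}^rh^0(\tilde C_j,K_j-kH)\quad\text{ for } k\geq -1.
\end{equation}

The next lemma is the usual duality between normalization and conductor, compare \cite{EU}. We write $G^*=\Hom_S(G,S)$.

\begin{lem} \label{lemA}
Let $C$ be nodal and let $0\to G_1\to G_0\to I\to 0$ be the minimal resolution of $I$. Then the minimal resolution of $R$ is
$$0\to G_0^*(-d)\to S\oplus G_1^*(-d)\to R\to 0.$$
\end{lem}

\proof
By \eqref{adj}, $I/(f)$ is an ideal of $R$. The conductor vanishes at the nodes, so $I/(f)$ is the conductor $\Hom_{S/(f)}(R,S/(f))$. The functor $\Hom_{S/(f)}(-,S/(f))=\Ext^1_S(-,S(-d))$ is a duality on maximal Cohen-Macaulay $S/(f)$-modules. Hence $R=\Ext^1_S(I/(f),S(-d))$. Euler's formula gives $f\in(x,y,z)I$, so the resolution
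$$0\to S(-d)\oplus G_1\to G_0\to I/(f)\to 0$$
is minimal. It remains to apply $\Hom_S(-,S(-d))$.
\endproof

By a {\it general rational curve} of degree $a$ we mean the image of $\PP^1$ under a general triple of binary forms of degree $a$. It is a nodal curve with $\binom{a-1}{2}$ nodes.

\begin{lem} \label{lemB}
Let $\PP^1\to A$ be the normalization of a rational plane curve of degree $a$, and let $c=ab-s+1$ with $1\leq s\leq a$. Assume that $s=1$ or that $A$ is general. Then the $S$-module $L=\bigoplus_kH^0(\PP^1,\OO(ka-c))$ has the minimal resolution
$$0\to S^{(2s-a)_+}(-b-1)\oplus S^{a-s}(-b-2)\to S^s(-b)\oplus S^{(a-2s)_+}(-b-1).$$
\end{lem}

\proof
The module $L$ is Cohen-Macaulay of dimension two, and
$$HP(L)(t)=\frac{t^b(s+(a-s)t)}{(1-t)^2}=\frac{t^b(s+(a-2s)t-(a-s)t^2)}{(1-t)^3}.$$
Dividing by two general linear forms, we see that $L$ is generated in degrees $b$ and $b+1$, with $s$ generators in degree $b$.

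The parametrization gives a surjection $\OO^3\to\OO(a)$ on $\PP^1$. Its kernel is $\OO(-\mu)\oplus\OO(\mu-a)$ with $0\leq \mu\leq a/2$, and $\mu>0$ unless $A$ is a line. The condition $\mu=\lfloor a/2\rfloor$ is open, and it holds for the triple $(u^a,u^{\lfloor a/2\rfloor}v^{\lceil a/2\rceil},v^a)$. So it holds for $A$ general. The kernel of $S_1\otimes L_b\to L_{b+1}$ has dimension $(s-\mu)_++(s-a+\mu)_+$, which is $(2s-a)_+$ under either assumption. The cokernel then has dimension $(a-2s)_+$. This gives the generators. As $L$ has projective dimension one, the series $HP(L)$ gives the relations.
\endproof

\section{Construction of the minimal resolutions} \label{sec3}

In this section $C$ is nodal and we prove Theorem \ref{thm1}. Let $\Omega^i$ be the module of polynomial $i$-forms on $\C^3$, graded so that $\dd x,\dd y,\dd z$ have degree one. Let
$$E=\{\eta\in f^{-1}\Omega^1 \ : \ \dd f\wedge\eta\in\Omega^2\}$$
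be the module of logarithmic $1$-forms. Let $Z$ be the kernel of the map $S^3(-d+1)\to S$ given by $f_x,f_y,f_z$.

\begin{lem} \label{lemC}
There is an isomorphism $E\simeq S\oplus Z(2d-3)$. The first summand is generated by $\dd f/f$, and the projection to the second maps $\Omega^1$ onto the Koszul relations.
\end{lem}

\proof
Identify $Z$ with $\{\omega\in\Omega^2:\dd f\wedge\omega=0\}$ and consider the map $\eta\mapsto\dd f\wedge\eta$ from $E$ to $Z$. If $\eta$ has degree $k$, then the coefficients of its image have degree $k+d-2$, so the image lies in $Z_{k+2d-3}$. The Koszul relations are the elements of $\dd f\wedge\Omega^1$.

Let $\Delta$ be the contraction with the Euler vector field, divided by $d$, so that $\Delta(\dd f)=f$. For $\omega\in Z$ we get $f\omega=\dd f\wedge\Delta\omega$. Hence $\Delta\omega/f$ lies in $E$ and maps to $\omega$, and our map is a split surjection. If $\dd f\wedge\eta=0$, then $f\eta=(\Delta\eta)\,\dd f$. The partial derivatives of $f$ have no common factor, so $\Delta\eta\in S$. Thus the kernel is $S\,\dd f/f$.
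\endproof

On $V=\C^3\setminus\{0\}$ the divisor $f=0$ has normal crossings. Let $\pi:Y\to V$ be its normalization. We have the residue sequence
$$0\to\Omega^1_V\to\Omega^1_V(\log f)\to\pi_*\OO_Y\to 0.$$
Here $H^1(V,\OO_V)=0$, since the origin has codimension three, and $H^0(Y,\OO_Y)=R$. Taking global sections gives an exact sequence of graded modules
\begin{equation} \label{residue}
0\to\Omega^1=S^3(-1)\to E\to R\to 0.
\end{equation}
It follows that $E$ has projective dimension at most one, and that the sequence
\begin{equation} \label{tor}
0\to\Tor_1^S(E,\C)\to\Tor_1^S(R,\C)\stackrel{\partial}{\to}\Omega^1\otimes_S\C\to E\otimes_S\C\to R\otimes_S\C\to 0
\end{equation}
is exact. We have to find the rank of $\partial$. Its target is spanned by $\dd x,\dd y,\dd z$, so only the relations of $R$ of degree one matter.

The only generator of $R_j$ in degree zero is its unit $1_j$, which is the residue of $\dd f_j/f_j$. In a minimal presentation of $R_j$, a relation of degree one can involve no other generator. It is therefore a linear form vanishing on $C_j$. Hence exactly $\ell$ of the $v_i$ are equal to $1$, and they correspond to the relations $f_j\cdot 1_j=0$ with $C_j$ a line. The map $\partial$ sends such a relation to $f_j\cdot\dd f_j/f_j=\dd f_j$. The lines are distinct, and no three of them are concurrent because $C$ is nodal. So $\partial$ has rank $\ep=\min(\ell,3)$.

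By \eqref{tor}, the minimal resolution of $E$ is
$$0\to\bigoplus_{i=\ep+1}^pS(-v_i)\to S^{3-\ep}(-1)\oplus\bigoplus_{i=1}^pS(-u_i)\to E\to 0.$$
By Lemma \ref{lemC}, that of $Z$ is obtained by removing the summand $S(-u_1)=S$ and twisting by $-2d+3$. The generators of $Z$ have degree at least $2d-3>d-1$, so the resulting resolution of $M(f)$ is minimal. This proves Theorem \ref{thm1}.

\medskip

If $C_j$ is rational and $d_j\geq 2$, then Lemma \ref{lemB} with $b=0$, $s=1$ gives the resolution
$$0\to S^{d_j-1}(-2)\to S\oplus S^{d_j-2}(-1)\to R_j\to 0.$$
Hence, when all the components are rational, \eqref{resR} reads
$$0\to S^\ell(-1)\oplus S^{d-r}(-2)\to S^r\oplus S^{d-2r+\ell}(-1)\to R\to 0,$$
and Corollary \ref{cor1} follows.

For later use, note that Lemma \ref{lemC} and \eqref{residue} also give
\begin{equation} \label{ess}
Z/(\text{Koszul relations})\simeq (R/S\cdot 1)(-2d+3).
\end{equation}

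\begin{ex}
For a nodal union of a nodal cubic and three smooth conics, $(d,r,\ell)=(9,4,0)$. Corollary \ref{cor1} gives three generating syzygies with coefficients of degree $7$ and four with coefficients of degree $8$. This agrees with the computer calculation in \cite[Remark 1.7 (iv)]{DS5}.
\end{ex}

\section{On curve arrangements of arbitrary genus} \label{sec4}

We first prove Theorem \ref{thm2}, so $C$ is any reduced curve. On $\tilde C_j$, the forms $f_x,f_y,f_z$ define the Gauss map of $C_j$. Hence their common divisor of zeros $B_j$ has degree $(d-1)d_j-d_j^*$.

Let $k\geq 2d-4+\max_j\lfloor d_j^*/d_j\rfloor$ and $h\in I_{3d-6-k}$. Locally on $\PP^2$, the form $h$ belongs to the ideal generated by $f_x,f_y,f_z$. Its pull-back to $\tilde C_j$ is therefore a section of $(3d-6-k)H-B_j$. This divisor has degree
$$d_j^*-(k-2d+5)d_j<0.$$
So $h$ vanishes on every component of $C$, and $h=0$ because $\deg h<d$. Theorem \ref{thm2} now follows from \eqref{top}.

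\begin{ex}
By \eqref{class}, any union of rational curves has $\st(C)\leq 2d-3$, whatever its singularities. The converse does not extend beyond nodal curves. The dual of a smooth cubic is a sextic of genus one and class $3$, so it satisfies $\st(C)\leq 2d-4$.
\end{ex}

The proof of Theorem \ref{thm3} rests on the following construction. Let $d,\de$ be as in that theorem and let $a$ satisfy \eqref{range}. Then $1\leq a\leq d-2$. Take a general rational curve $A:\al=0$ of degree $a$, with set of nodes $N$. Take a smooth curve $B:\be=0$ of degree $d-a$ meeting $A$ transversally at smooth points. Split the $a(d-a)$ points of intersection as
$$A\cap B=P\sqcup Q,\qquad |P|=\de-\binom{a-1}{2}.$$
This can be done with $Q\ne\emptyset$. Indeed, \eqref{range} gives $|P|\geq 2a-1$ and
$$a(d-a)-|P|\geq \frac{a(d-3-a)}{2}+1,$$
which settles the case $a\leq d-3$. If $a=d-2$, then $\de=\binom{a+1}{2}$ and $|Q|=1$. The set $\Gamma=N\cup P$ consists of $\de$ points of $A$.

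\begin{prop} \label{propS}
The curve $A\cup B$ has a deformation $C_t$ such that, for small $t\neq 0$, the curve $C_t$ is irreducible and nodal, with exactly $\de$ nodes. Its set of nodes $\Gamma_t$ tends to $\Gamma$ and lies on a curve of degree $a$.
\end{prop}

\proof
We work in an affine chart containing all the nodes of $A\cup B$, and dehomogenize all forms. Each node $p$ is a nondegenerate critical point of $\al\be$. Hence any $F\in S_d$ close to $\al\be$ has a unique critical point $p(F)$ near $p$, which is nondegenerate and depends holomorphically on $F$. The singular points of the curve $F=0$ are nodes, and they are the points $p(F)$ at which $F$ vanishes.

Let $W$ be the germ at $(\al\be,\al)$ of the subset of $S_d\times S_a$ given by the $2\de$ equations
\begin{equation} \label{W}
F(p(F))=0,\qquad G(p(F))=0\qquad\text{ for } p\in\Gamma.
\end{equation}
We compute their differentials on a tangent vector $(\varphi,\psi)\in S_d\times S_a$. Since $p$ is a critical point of $\al\be$, the function $F(p(F))$ has differential $\varphi(p)$. This holds for $p\in Q$ as well. A point $p\in N$ is also a critical point of $\al$, so there $G(p(F))$ has differential $\psi(p)$. At $p\in P$ we use $(\al,\be)$ as local coordinates. The critical point of $\al\be+t\varphi$ satisfies $\al+t\,\partial\varphi/\partial\be=0$, so $G(p(F))$ has differential
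$$\psi(p)-\frac{\partial\varphi}{\partial\be}(p).$$
The last term is the derivative of $\varphi$ along $A$.

These $2\de$ linear forms are independent. Indeed, for $k\geq a$ the space $(S/(\al))_k$ has dimension $ka+1-|N|$. By \eqref{adj}, the subspace of forms vanishing on $N$ is $H^0(\PP^1,\OO(ka-2|N|))$, which has codimension $|N|$. So we may first give $\varphi$ and $\psi$ arbitrary values on $N$. We may then add to $\varphi$ any form vanishing on $N$. Such forms give all the sections of a line bundle on $\PP^1$ of degree
\begin{equation} \label{hermite}
ad-2|N|\geq 2\de-2|N|=2|P|,
\end{equation}
so their values and first derivatives along $A$ at the points of $P$ are arbitrary. This proves the independence, and hence $W$ is smooth.

By \eqref{hermite}, we can also choose $\varphi\in S_d$ vanishing on $N$, whose restriction to $A$ has a double zero at each point of $P$ and no zero in $Q$. Then $(\varphi,0)$ is tangent to $W$. Let $(F_t,G_t)$ be an arc in $W$ with this tangent vector, and let $C_t$ be the curve $F_t=0$. For $p\in Q$ and small $t\neq 0$ we have
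$$F_t(p(F_t))=t\varphi(p)+O(t^2)\neq 0.$$
So the singular points of $C_t$ are exactly the $\de$ nodes $p(F_t)$ with $p\in\Gamma$. They lie on the curve $G_t=0$ by \eqref{W}.

Suppose that $C_t$ is reducible for a sequence of nonzero values $t\to 0$. As $A$ and $B$ are irreducible, along a subsequence $C_t$ is the union of two curves tending to $A$ and $B$ respectively. These two curves meet near each point of $A\cap B$. This is impossible, since $C_t$ is smooth near the nonempty set $Q$.
\endproof

\begin{lem} \label{lemD}
With $b,s$ as in Theorem \ref{thm3}, one has $b\geq a$. For small $t$, the ideal of $\Gamma_t$ has the minimal resolution
\begin{multline*}
0\to S^{(2s-a)_+}(-b-1)\oplus S^{a-s}(-b-2)\\
\to S(-a)\oplus S^s(-b)\oplus S^{(a-2s)_+}(-b-1).
\end{multline*}
\end{lem}

\proof
Put $c=2|N|+|P|=\de+\binom{a-1}{2}$. Then $ab\geq c\geq a^2-a+1$, so $b\geq a$. By \eqref{adj} applied to $A$, the quotient $I_\Gamma/(\al)$ is the module $L$ of Lemma \ref{lemB}. The sequence $0\to S(-a)\to I_\Gamma\to L\to 0$ gives the stated resolution for $I_\Gamma$. It is minimal, because no degree occurs in both free modules.

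It also follows that $\dim (S/I_\Gamma)_k$ equals $\dim (S/(\al))_k$ for $k<b$, and equals $\de$ for $k\geq b$. Both numbers are upper bounds for the Hilbert function of $\de$ points on a curve of degree $a$. The rank of an evaluation map is lower semicontinuous, so $\Gamma_t$ has the same Hilbert function as $\Gamma$ for small $t$. In a family with constant Hilbert function, the graded Betti numbers are upper semicontinuous and their alternating sum in each degree is constant. As no degree occurs in both free modules, they are constant.
\endproof

Now we prove Theorem \ref{thm3}. Let $C$ be irreducible with $\de$ nodes, and let $a$ be the least degree of a curve through the nodes. Since $I_{a-1}=0$, we have $\binom{a+1}{2}\leq\de$, and in particular $a\leq d-2$. B\'ezout's Theorem then gives $2\de\leq ad$, and \eqref{top} gives $\st(C)=3d-5-a$. So \eqref{range} is necessary.

Conversely, let $a$ satisfy \eqref{range}. By Lemma \ref{lemD}, the least degree of a curve through the nodes of $C_t$ is exactly $a$. This proves (i). Claim (ii) follows by inserting the resolution of Lemma \ref{lemD} into Lemma \ref{lemA} and then into Theorem \ref{thm1}, with $\ell=0$.

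Note that $a_0=\lceil 2\de/d\rceil$ always satisfies \eqref{range}. Indeed $1\leq a_0\leq d-2$, so
$$2\de>(a_0-1)d\geq (a_0-1)(a_0+2)=a_0(a_0+1)-2,$$
and both ends are even. Hence the largest solution $a$ of \eqref{range} satisfies $\binom{a+1}{2}\leq\de<\binom{a+2}{2}$. For this $a$, the Hilbert function of $\Gamma_t$ is $\min(\de,\dim S_k)$, the largest possible for $\de$ points. By the semicontinuity argument above, the resolution of Lemma \ref{lemD} holds on a nonempty Zariski open subset of the variety of irreducible curves of degree $d$ with $\de$ nodes. This variety is irreducible by Harris' theorem \cite{Ha}, and (iii) follows.

\medskip

To prove Corollary \ref{cor2}, set $e_j=\lfloor(2g_j-2)/d_j\rfloor$ and $e=\max e_j$. Theorem \ref{thm2} and \eqref{class} give $\st(C)\leq 2d-2+e$.

For each $j$ there is an irreducible nodal curve $C_j$ of degree $d_j$ and genus $g_j$ with $H^0(\tilde C_j,K_j-e_jH)\neq 0$. If $\de_j=\binom{d_j-1}{2}-g_j$ is zero, any smooth curve will do, as $e_j=d_j-3$. Otherwise we apply Proposition \ref{propS} with $a=\lceil 2\de_j/d_j\rceil=d_j-3-e_j$, and use \eqref{adj}. After moving the $C_j$ by general projective transformations, their union $C$ is nodal.

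If some $d_j\geq 2$, then $e\geq -1$, and \eqref{topnodal} gives $\dim M(f)_{2d-3+e}>\tau(C)$, as required. If all $d_j=1$, then $e=-2$. Since $d\geq 4$, Corollary \ref{cor1} shows that $(1-t)^3HP(M(f))(t)$ has degree $2d-2$. Hence $\st(C)=2d-4$, which completes the proof.

\section{On Chebyshev hypersurfaces} \label{sec5}

In this section $S=\C[x_0,\dots,x_n]$, and $f$ is the homogenization of \eqref{cheb}. Let $\Lambda=\{\cos(k\pi/d):0<k<d\}$ be the set of critical points of $T_d$. It contains $m=\lfloor(d-1)/2\rfloor$ maxima, where $T_d=1$, and $m'=\lfloor d/2\rfloor$ minima, where $T_d=-1$. The singular points of $X(n,d,q)$ are nodes. They form the set $\Sigma\subset\Lambda^n$ of points having exactly $q$ maxima among their coordinates, so
$$|\Sigma|=\binom nq m^q(m')^{n-q}.$$

The ring $\bar S=S/(\partial_1f,\dots,\partial_nf)$ is the homogeneous coordinate ring of the reduced complete intersection $\Lambda^n$. Setting $x_0=1$ identifies $\bar S_k$ with the space $\F_k$ of functions on $\Lambda^n$ given by polynomials of degree at most $k$. By Euler's formula, $\partial_0f=d\cdot f$ on $\Lambda^n$. So we have an exact sequence
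\begin{equation} \label{K}
0\to K(-d+1)\to\bar S(-d+1)\stackrel{\partial_0f}{\longrightarrow}\bar S\to M(f)\to 0,
\end{equation}
where $K_k$ consists of the functions in $\F_k$ supported on $\Sigma$. Since $\partial_1f,\dots,\partial_nf$ is a regular sequence, taking the coefficient of $\partial_0f$ identifies the syzygies modulo the Koszul relations with $K$.

Let $U_j$ be the polynomial of degree $j$ with $U_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$, and put $\sigma=-T_d$. Substituting $\theta=k\pi/d$ gives the key identity
\begin{equation} \label{flip}
\sigma U_j=U_{D-j}\quad\text{ on }\Lambda,\text{ for } 0\leq j\leq D.
\end{equation}
The products $U_\ba=\prod U_{a_i}(x_i)$, with $\ba\in\{0,\dots,D\}^n$ and $|\ba|\leq k$, form a basis of $\F_k$. We order them first by $|\ba|$ and then lexicographically, so that every nonzero function on $\Lambda^n$ has a leading term.

\begin{prop} \label{propK}
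For each $\ba\in\B$ there is a function $w_\ba$ supported on $\Sigma$ whose leading term is a nonzero multiple of $U_{(D-a_1,\dots,D-a_n)}$. The functions $w_\ba$ with $nD-|\ba|\leq k$ form a basis of $K_k$.
\end{prop}

\proof
Put $j_i=\min(a_i,D-a_i)$, $\bj=(j_1,\dots,j_n)$ and $\sigma_i=\sigma(x_i)$. Let $h$ be the number of high indices. By (B1), we can match each high index $i$ with a low index $i'$ listed before it, using distinct indices $i'$. By (B2), we can choose a set $Y$ of $q-h$ unmatched low indices. Let $Y'$ be the set of all the other unmatched indices, and define
\begin{equation} \label{w}
w_\ba=U_\bj\prod_{i\text{ high}}(\sigma_{i'}-\sigma_i)\prod_{i\in Y}(1-\sigma_i)\prod_{i\in Y'}(1+\sigma_i).
\end{equation}
At a point where $w_\ba\neq 0$, each matched pair of coordinates contains exactly one maximum, the coordinates in $Y$ are maxima, and those in $Y'$ are minima. Hence $w_\ba$ is supported on $\Sigma$.

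The function $w_\ba$ is a product of functions of disjoint sets of variables, so its leading term is the product of their leading terms. By \eqref{flip}, a matched pair contributes the factor
$$U_{D-j_{i'}}(x_{i'})U_{j_i}(x_i)-U_{j_{i'}}(x_{i'})U_{D-j_i}(x_i).$$
As $i'$ is listed before $i$, either $j_{i'}<j_i$, or $j_{i'}=j_i$ and $i'<i$. In both cases the leading term is the first one, which is $U_{D-a_{i'}}(x_{i'})U_{D-a_i}(x_i)$. An unmatched low index contributes $U_{a_i}\pm U_{D-a_i}$, with leading term $\pm U_{D-a_i}$. An index with $a_i=D/2$ lies in $Y'$ and contributes $2U_{D-a_i}$. This proves the first claim.

Next we count $\B$. Fix $\bj$ and let $n(\bj)$ be the number of indices with $j_i<D/2$. The list of indices depends only on $\bj$. For $h\leq n(\bj)/2$, the ballot theorem gives $\binom{n(\bj)}{h}-\binom{n(\bj)}{h-1}$ choices of $h$ high indices satisfying (B1). Condition (B2) says that $h\leq\min(q,n(\bj)-q)$, so the sum over $h$ is $\binom{n(\bj)}{q}$. There are $m$ integers in $[0,D/2)$ and $m'$ integers in $[0,D/2]$. Therefore
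$$|\B|=\sum_\bj\binom{n(\bj)}{q}=\binom nq m^q(m')^{n-q}=|\Sigma|.$$
The $w_\ba$ have distinct leading terms, so they form a basis of the functions supported on $\Sigma$. For the same reason, a linear combination of them lies in $\F_k$ only if each $w_\ba$ occurring in it does.
\endproof

Theorem \ref{thm4} (i) follows from Proposition \ref{propK} and \eqref{K}, since $HP(\bar S)(t)=(1-t^{d-1})^n/(1-t)^{n+1}$.

For (ii), consider first the case $(n,q)=(2,1)$ of the Chebyshev curve. Its components are smooth by \cite[Section 2]{DS1}, so $R$ is generated in degree zero. By \eqref{ess}, $K$ is then generated in degree $d-2=D$.

In general, pair off as many indices of $Y$ as possible with indices of $Y'$ in \eqref{w}. This writes $w_\ba$ as a product of $\min(q,n-q)$ functions of two variables and $|n-2q|$ functions of one variable, whose degrees add up to the degree of $w_\ba$. Each function of two variables is supported on the nodes of the Chebyshev curve, so it lies in a module generated in degree $D$. If $n>2q$, each function of one variable is supported on the minima. It is then a multiple of the polynomial of degree $m$ vanishing at the maxima. If $n<2q$, it is likewise a multiple of the polynomial of degree $m'$ vanishing at the minima. Any product of generators, one for each factor, is supported on $\Sigma$ and has the degree stated in (ii). These products generate $K$, which completes the proof of Theorem \ref{thm4}.

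\medskip

Finally we prove Corollary \ref{cor3}. For $\ba\in\B$, with a matching as above, we have
$$\frac{nD}{2}-|\ba|=\sum_{i\text{ high}}(j_i-j_{i'})+\sum_{i\text{ unmatched}}\left(\frac D2-a_i\right)\geq 0.$$
Equality holds exactly when every low index is matched and $j_i=j_{i'}$ in every pair. In that case there are $q$ low and $q$ high indices by (B2). Moreover, for each of the $m$ values $j<D/2$, the indices with $j_i=j$ form a ballot sequence with the same number, say $q_j$, of low and high indices. There are $(2q_j)!/(q_j!(q_j+1)!)$ such sequences. If $n$ is odd, then $d$ is even and the one remaining entry of $\ba$ is $D/2$. The indices can be distributed among the values $j$ in $n!/\prod_j(2q_j)!$ ways.

It follows that the number of $\ba\in\B$ with $|\ba|=nD/2$ is the positive number displayed in Corollary \ref{cor3}. By Theorem \ref{thm4} (i), it is the first nonzero coefficient of $HP(M(f))-HP(M(f_s))$, and it occurs in degree $(n+2)D/2+1$. This gives the coincidence threshold. Since $\dim M(f_s)_k=\dim M(f_s)_{(n+1)D-k}$, Proposition \ref{propD} with $k=nD/2-1$ shows that this coefficient is the defect of $\Sigma$ in degree $nd/2-n-1$.

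\end{document}
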